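\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Pa}{\operatorname{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the Burnside problem for Moufang loops of exponent $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every finitely generated Moufang loop of exponent $6$ is finite. This extends M.\,Hall's solution of the Burnside problem for exponent $6$ from groups to Moufang loops and settles the corresponding case of a conjecture of A.\,Grishkov. We also show that such a loop is an extension of a solvable loop by a direct product of Paige loops of orders $120$ and $1080$.

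{\sc Keywords:} Moufang loop, Burnside problem, group with triality, $3$-transposition group

{\sc MSC2020:} 20N05, 20F50
\end{abstract}
\maketitle

\section{Introduction}

A loop is called {\em Moufang} if it satisfies
\begin{equation}\label{mi}
(xy)(zx)=(x(yz))x.
\end{equation}
By Moufang's theorem \cite[Ch.\,VII]{bruck}, three elements with $(xy)z=x(yz)$ generate a group. In particular, so do any two elements. We say that a Moufang loop has {\em exponent} $n$ if it satisfies $x^n=1$. The Burnside problem asks whether a finitely generated loop of exponent $n$ must be finite.

Moufang loops of exponent $2$ are abelian groups. Those of exponent $3$ can be far from associative: Grishkov and Zavarnitsine \cite{gzc} obtained from the free Burnside groups of exponent $3$ loops whose commutative center is not normal. Nevertheless, the Burnside problem for $n=3$ has a positive answer, due to Bruck \cite{bruck}; see also \cite{nagy}. For groups, the answer is also positive for $n=4$, by Sanov \cite{sanov}, and for $n=6$, by M.\,Hall \cite{mhall}. At the {\em Loops '11} conference, A.\,Grishkov proposed the following; see \cite{prob}.

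\begin{conjecture}
A finitely generated Moufang loop of exponent $4$ or $6$ is finite.
\end{conjecture}

To our knowledge, neither case has been settled before. The results of \cite{gri,gsz} on other exponents concern the restricted problem, in which the loop is assumed to be finite from the outset. We prove the conjecture for exponent $6$. The case of exponent $4$ is not resolved here.

\begin{theorem}\label{main}
Every finitely generated Moufang loop of exponent $6$ is finite.
\end{theorem}

Groups of exponent $6$ are solvable, and Hall's proof follows their normal structure. Moufang loops of exponent $6$ need not be solvable. Let $\Pa(q)$ be the simple Paige loop, formed by the split octonions of norm $1$ over $\mathbb{F}_q$ modulo $\pm1$. The equation $a^2-\operatorname{tr}(a)a+1=0$ shows that all elements of $\Pa(2)$ and $\Pa(3)$ have order at most $3$. These two loops, of orders $120$ and $1080$, turn out to be the only obstruction to solvability.

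\begin{theorem}\label{str}
A finitely generated Moufang loop $M$ of exponent $6$ has a solvable normal subloop $R$ such that $M/R\cong \Pa(2)^a\times\Pa(3)^b$ for some $a,b\geqslant 0$.
\end{theorem}

Recall that a conjugacy class of involutions is a class of {\em $3$-transpositions} if the product of any two of its members has order at most $3$. Apart from basic facts on Moufang loops and triality, the proof of Theorem \ref{main} uses three known results.
\begin{enumerate}
\item[(H)] A finitely generated group of exponent $6$ is finite \cite{mhall}.
\item[(HH)] If $H$ is a finite group of exponent $6$ then $H/O_3(H)$ has a normal Sylow $2$-subgroup and $H/O_2(H)$ has a normal Sylow $3$-subgroup; see \cite{hh} and \cite[\S 18.4]{hallbook}.
\item[(CH)] A group generated by a class of $3$-transpositions is locally finite \cite{ch}.
\end{enumerate}

\section{Motivation}

Our plan is to show that a minimal counterexample has no elements of order $6$, so that (CH) applies to the associated group. To use (H) and (HH) along the way, we need associative subloops with three generators. The lemma below supplies them.

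Let $M$ be a Moufang loop. We write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Maps act on the right, and $xL_a=ax$, $xR_a=xa$. For $b\in M$, put
$$
\A(b)=\{x\in M\mid xb=bx\ \text{ and }\ (xb)z=x(bz)\ \text{ for all } z\in M\}.
$$

\begin{lemma}\label{key}
Let $b\in M$.
\begin{enumerate}
\item[$(i)$] $\A(b)$ is a subloop. If $b$ has order $3$ then $\A(b)$ contains all involutions that commute with $b$.
\item[$(ii)$] If $x,y\in\A(b)$ and $z\in M$ then $\la x,y,[b,z]\ra$ is a group.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ By Moufang's theorem, $x\in\A(b)$ if and only if $L_x$ and $R_x$ both commute with $L_b$ and $R_b$. Identity (\ref{mi}) gives
$$
L_{xy}=R_x^{-1}L_yL_xR_x,\qquad R_{xy}=L_y^{-1}R_xL_yR_y.
$$
Also $L_{x^{-1}}=L_x^{-1}$ and $R_{x^{-1}}=R_x^{-1}$. Hence $\A(b)$ is a subloop. If $b$ has order $3$ and commutes with an involution $u$ then $\la u,b,z\ra=\la ub,z\ra$ is a group for every $z$, so $u\in\A(b)$.

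$(ii)$ We first recall Bruck's formula for the inner mapping $\theta=R_bR_zR_{bz}^{-1}$; cf. \cite[Lemma VII.2.2]{bruck}. The Moufang identity $((wa)y)a=w(aya)$ with $w=xa^{-1}$ reads
$$
(xR_a^{-1})(yL_aR_a)=(xy)R_a .
$$
Applying it for $a=b$, $z$, $(bz)^{-1}$ in turn, we obtain permutations $\alpha=R_b^{-1}R_z^{-1}R_{bz}$ and $\beta$ such that $(x\alpha)(y\beta)=(xy)\theta$ for all $x,y\in M$. Put $c=[b,z]$. Then $1\alpha=c$ and $1\theta=1$, so $1\beta=c^{-1}$. Setting $y=1$ and $x=1$ gives $x\alpha=(x\theta)c$ and $y\beta=c^{-1}(y\theta)$. Thus
$$
\big((x\theta)c\big)\big(c^{-1}(y\theta)\big)=(xy)\theta .
$$
Now $\theta$ fixes the subloop $\A(b)$ pointwise. For $x,y\in\A(b)$, we therefore have $(xc)(c^{-1}y)=xy=x(c(c^{-1}y))$. By Moufang's theorem, $x$, $c$, $c^{-1}y$ generate a group, and this group contains $y$.
\end{proof}

\section{Groups of exponent $6$}

We use (H) without further mention. Note that $2$-groups of exponent $6$ are elementary abelian, and that a $2$-generator group of exponent $3$ has nilpotency class at most $2$.

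\begin{lemma}\label{grp}
Let $H$ be a finitely generated group of exponent $6$, let $u\in H$ be an involution, and let $t\in H$ have order $3$.
\begin{enumerate}
\item[$(i)$] If $u$ inverts $t$ then $t\in O_3(H)$ and $u\notin O_2(H)$.
\item[$(ii)$] If $\la t,u\ra\cong A_4$ then $u\in O_2(H)$ and $t\notin O_3(H)$.
\item[$(iii)$] If $t\notin O_3(H)$ then $\la t,w\ra\cong A_4$ for some involution $w\in O_2(H)$.
\item[$(iv)$] If $c\in H\setminus O_3(H)$ and $\la t,c\ra$ has order $9$ then there are $i\in\{0,1,2\}$ and an involution $w\in H$ such that $w$ commutes with $tc^i$ and $\la c,w\ra\cong A_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(i)$, the element $t=u(ut)$ is a product of two involutions. By (HH), its image in $H/O_3(H)$ is a $2$-element, hence trivial. In $(ii)$, the element $u=t^{-1}(tu)$ is a product of two elements of order $3$, and its image in $H/O_2(H)$ is trivial for the same reason. In both cases $[t,u]\ne1$, which gives the remaining claims, since $O_2(H)$ and $O_3(H)$ commute.

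$(iii)$ Put $V=O_2(H)$ and let $Q/V$ be the Sylow $3$-subgroup of $H/V$. The normal subgroup $C_Q(V)$ of $H$ has the central Sylow $2$-subgroup $V$. Hence its $3$-elements lie in $O_3(H)$. It follows that $t$ does not centralize $V$. Any $1\ne w\in[V,t]$ satisfies $ww^tw^{t^2}=1$, so $\la t,w\ra\cong A_4$.

$(iv)$ The elementary abelian group $\la t,c\ra$ acts completely reducibly on $V$, and it acts on each irreducible summand through a cyclic quotient. So $V$ is generated by $C_V(c)$ and the subgroups $V_i=C_V(tc^i)$, $i=0,1,2$. By $(iii)$, $c$ does not centralize $V$. Hence $[V_i,c]\ne1$ for some $i$, and we may take any $1\ne w\in[V_i,c]$.
\end{proof}

\section{Reduced loops}

We call a Moufang loop of exponent $6$ {\em reduced} if every involution inverts some element of order $3$, and every element of order $3$ lies in a subgroup isomorphic to $A_4$. Throughout this section, $M$ is a reduced loop.

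\begin{lemma}\label{one}
Let $u\in M$ be an involution and let $t,s\in M$ have order $3$. If $u$ commutes with $t$ and inverts $s$ then $[t,s]=1$.
\end{lemma}
\begin{proof}
The elements $u,t,s$ lie in the group $H=\la ut,s\ra$. By Lemma \ref{grp}$(i)$, $s\in O_3(H)$. So $\la t,s\ra$ is a $3$-group, and $c=[t,s]$ is central in it. Assume that $c\ne1$. Then $\la t,c\ra$ has order $9$ and $c^u=[t,s^{-1}]=c^{-1}$. For $i=0,1,2$, put
$$
t_i=t^{s^i}=tc^i,\qquad u_i=u^{s^i}.
$$
Then $[t_i,s]=c$, and $u_i$ commutes with $t_i$ and inverts $c$.

The involutions $u$ and $uc$ commute with $t$, so $c\in\A(t)$ by Lemma \ref{key}$(i)$. As $M$ is reduced, there is an involution $v$ with $\la c,v\ra\cong A_4$. Since $c\in \A(t)$, the subloop $H_1=\la t,c,v\ra$ is a group, and $c\notin O_3(H_1)$ by Lemma \ref{grp}$(ii)$. By Lemma \ref{grp}$(iv)$, there are $i$ and an involution $w$ that commutes with $t_i$ and satisfies $\la c,w\ra\cong A_4$.

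Now $u_i,w\in\A(t_i)$ and $c=[t_i,s]$. By Lemma \ref{key}$(ii)$, $H_2=\la u_i,w,c\ra$ is a group. Lemma \ref{grp}$(i)$ gives $c\in O_3(H_2)$, whereas Lemma \ref{grp}$(ii)$ gives $c\notin O_3(H_2)$, a contradiction.
\end{proof}

\begin{lemma}\label{two}
If $H$ is a finitely generated subgroup of $M$ then the Sylow $3$-subgroups of $H/O_3(H)$ are abelian.
\end{lemma}
\begin{proof}
Otherwise, a Sylow $3$-subgroup of $H$ contains $t,s$ with $c=[t,s]\notin O_3(H)$. Again $c$ is central in $\la t,s\ra$ and $\la t,c\ra$ has order $9$. By Lemma \ref{grp}$(iv)$, some $t_i=tc^i$ commutes with an involution $w$ such that $\la c,w\ra\cong A_4$.

As $M$ is reduced, $w$ inverts an element $s'\in M$ of order $3$. By Lemma \ref{one}, $t_i$ commutes with $s'$. Hence, in the group $\la wt_i,s'\ra$, both involutions $w$ and $ws'$ commute with $t_i$. So they lie in $\A(t_i)$. Since $c=[t_i,s]$, Lemma \ref{key}$(ii)$ shows that $H_1=\la w,s',c\ra$ is a group. Lemma \ref{grp}$(ii)$ gives $w\in O_2(H_1)$, whereas Lemma \ref{grp}$(i)$ gives $w\notin O_2(H_1)$, a contradiction.
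\end{proof}

\begin{proposition}\label{conj}
If an involution $u\in M$ commutes with an element $t\in M$ of order $3$ then $u$ commutes with $t^z$ for every $z\in M$.
\end{proposition}
\begin{proof}
We work in the group $H=\la ut,z\ra$. It suffices to show that $[u,t^z]$ lies in both $O_3(H)$ and $O_2(H)$.

The group $H/O_3(H)$ has an abelian normal Sylow $2$-subgroup $V$, which contains the image of $u$. The quotient by $V$ is abelian by Lemma \ref{two}. So $t$ and $t^z$ act on $V$ in the same way, and $[u,t^z]\in O_3(H)$.

Put $u'=zuz^{-1}$ and $g=uu'$. The element $g$ is a commutator, so (HH) implies that its image in $H/O_2(H)$ is a $3$-element. Hence $g^3\in O_2(H)$, and $u'=ug$ is congruent to $ug^4$ modulo $O_2(H)$. The element $g^4$ has order $1$ or $3$ and is inverted by $u$, so it commutes with $t$ by Lemma \ref{one}. Thus $[u',t]\in O_2(H)$. Conjugating by $z$, we get $[u,t^z]\in O_2(H)$.
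\end{proof}

\section{Groups with triality of exponent $6$}

Let $S=\la\rho,\sigma\mid \rho^3=\sigma^2=(\rho\sigma)^2=1\ra$ act on a group $G$, and put $\M(G)=\{g^{-1}g^\sigma\mid g\in G\}$. Then $G$ is a {\em group with triality} $S$ if $mm^\rho m^{\rho^2}=1$ for all $m\in\M(G)$. In this case, $\M(G)$ is a Moufang loop with product
\begin{equation}\label{prod}
m.n=m^{-\rho}nm^{-\rho^2},
\end{equation}
and every Moufang loop can be obtained in this way \cite{dor,gzt}. From now on, the loop product is marked by a dot. We need the following standard facts; see \cite[\S 4]{gzc}. Powers of $m\in\M(G)$ are the same in the loop and in the group. The elements $m$, $m^\rho$, $m^{\rho^2}$ commute pairwise. Moreover,
\begin{equation}\label{rules}
m^\sigma=m^{-1},\qquad n.m=m^{-\rho^2}nm^{-\rho},\qquad m.n.m=mnm .
\end{equation}

It will be important to vary $S$, and so we use the description of triality by involutions; cf. \cite{lie,mem}. A {\em triple} $(\Gamma,D,\pi)$ consists of a group $\Gamma$, a conjugacy class $D$ of involutions generating $\Gamma$, and an epimorphism $\pi:\Gamma\to S_3$ such that $xy$ has order $3$ whenever $x,y\in D$ have different images. The class $D$ maps onto the three transpositions. We denote the fibers by $D_1,D_2,D_3$, and put
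$$
K=\ker\pi,\qquad E_i=\{dd'\mid d,d'\in D_i\}.
$$
A quotient of $\Gamma$ by a normal subgroup contained in $K$ again gives a triple. So does a subgroup generated by a subset of $D$ that meets two fibers.

Let $x\in D_1$ and $y\in D_2\cup D_3$, and put $\sigma=x$, $\rho=xy$. Then $S=\la x,y\ra$ is a complement to $K$, the group $K$ is transitive on each $D_i$, and $\M(K)=D_1x=xD_1$. For $m=x'x$ with $x'\in D_1$, we have
$$
mm^\rho m^{\rho^2}=(m\rho^{-1})^3=(x'y^x)^3=1 .
$$
So $K$ is a group with triality $S$. We denote the loop $\M(K)$ by $M_{x,y}$. Conversely, if $G$ is a group with triality $S$, the same equalities show that the conjugates of $\sigma$ in $G\rtimes S$ give a triple with $M_{\sigma,\sigma\rho}=\M(G)$. Thus every Moufang loop has the form $M_{x,y}$.

Write $M=M_{x,y}$. The sets $M,M^\rho,M^{\rho^2}$ are, in some order, the three sets $dD_i$ with $d\in S\cap D_i$. They generate $K$, and since $mm^\rho m^{\rho^2}=1$, any two of them do. For $m,n\in M$, formulas (\ref{prod}) and (\ref{rules}) give
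\begin{equation}\label{act}
(xn)^{m^{-\rho^2}}=x(m.n),\qquad (xn)^{m^{-\rho}}=x(n.m),\qquad (xn)^m=x(m.n.m).
\end{equation}
In other words, if $M$ is identified with $D_1$ by $n\mapsto xn$, then $m^{-\rho^2}$, $m^{-\rho}$, $m$ act as $L_m$, $R_m$, $L_mR_m$. In particular,
\begin{equation}\label{ord}
(xm)(xn)\ \text{ is conjugate in $\Gamma$ to }\ m^{-1}.n .
\end{equation}
Hence $M$ has exponent $6$ if and only if $e^6=1$ for all $e\in E_1\cup E_2\cup E_3$. This condition does not involve $x$ or $y$. We assume it for the rest of the section and say that the triple has {\em exponent} $6$.

For $p\in\{2,3\}$ and $d,d'\in D$, write $d\equiv_p d'$ if $d$ and $d'$ lie in the same fiber $D_i$ and
$$
(de)^p=1\iff (d'e)^p=1\qquad\text{for all } e\in D_i .
$$
These are $\Gamma$-invariant equivalence relations on $D$. They are modelled on the relations $\tau$ and $\theta$ from the theory of $3$-transposition groups \cite{fi71,ch}.

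\begin{lemma}\label{rad}
If $\equiv_2$ or $\equiv_3$ is nontrivial then $K$ contains a nontrivial locally finite normal subgroup of $\Gamma$. If $\Gamma$ is finite, this subgroup can be chosen solvable.
\end{lemma}
\begin{proof}
Write $\equiv$ for $\equiv_p$, and let $x\equiv x'$ be distinct elements of $D_1$. Let $N$ be the kernel of the action of $\Gamma$ on the set of equivalence classes. Then $N\leqslant K$. We claim that $g=xx'$ lies in $N$. For $y\in D_2\cup D_3$, we have $y^x=x^y\equiv (x')^y=y^{x'}$, whence $y^g\equiv y$. Any $e\in D_1$ can be written as $e=y^w=w^y$ with $y\in D_2$ and $w\in D_3$. Then
$$
e^g=(y^g)^{w^g}\equiv y^{w^g}=(w^g)^y\equiv w^y=e,
$$
which proves the claim.

Let $\Delta$ be an equivalence class. It is invariant under conjugation by its own elements, and $(dd')^p=1$ for all $d,d'\in\Delta$. If $p=2$ then $\la\Delta\ra$ is elementary abelian. If $p=3$ then $\la\Delta\ra$ is locally finite by (CH); if it is finite, it is solvable by Fischer's theorem \cite{fi64} on groups generated by a class of involutions whose pairwise products have order $3$.

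The subgroups $N\cap\la\Delta\ra$ are normal in $N$ and are permuted by $\Gamma$. Their product contains $g\ne1$ and has the required properties.
\end{proof}

\begin{lemma}\label{red}
If $\equiv_2$ and $\equiv_3$ are trivial then all loops $M_{x,y}$ are reduced.
\end{lemma}
\begin{proof}
Let $m\in M=M_{x,y}$. By (\ref{ord}), $x\equiv_p xm$ if and only if the conditions $z^p=1$ and $(m^{-1}.z)^p=1$ are equivalent for all $z\in M$.

Suppose that $m$ is an involution that inverts no element of order $3$. If $z^2=1$ then $m$ inverts $(m.z)^2$, whose order divides $3$. So $(m.z)^2=1$. The converse follows on replacing $z$ by $m.z$. Thus $x\equiv_2 xm$, a contradiction.

Suppose that $m$ has order $3$ and lies in no subgroup isomorphic to $A_4$. For $z\in M$, Lemma \ref{grp}$(iii)$ shows that $m\in O_3(H)$, where $H=\la m,z\ra$ is taken in the loop. So $z$ is a $3$-element if and only if $m^{-1}.z$ is. Thus $x\equiv_3 xm$, a contradiction.
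\end{proof}

The next lemma passes from the conjugates $t^z$ of Proposition \ref{conj} to normal subgroups of $\Gamma$. Its proof applies the proposition to many different loops $M_{x,y}$.

\begin{lemma}\label{six}
Suppose that $\equiv_2$ and $\equiv_3$ are trivial and that $E_1$ contains an element of order $6$. Then $K$ contains two nontrivial normal subgroups of $\Gamma$ that centralize each other.
\end{lemma}
\begin{proof}
Let $a=xx'$ have order $6$, where $x,x'\in D_1$. The involution $r=a^3$ lies in $xD_1$ and commutes with $x$. For $n\in xD_1$, we have $r.n.r=rnr$ in every loop $M_{x,y}$. So the statement that $r$ commutes with $n$ has the same meaning in $\Gamma$ and in all these loops.

{\em Step 1. An element $s\in E_2\cup E_3$ of order $3$ commutes with $r$ if and only if $xx^s$ does.}

If $s$ commutes with $r$ then so does $xx^s$. For the converse, write $s=yy'$ with $y,y'$ both in $D_2$ or both in $D_3$, and consider $M_{x,y}$. Then $s=n^\rho$ or $s=n^{\rho^2}$ for some $n\in M_{x,y}$ of order $3$, and $xx^s=n^{-1}$ by (\ref{act}). If $r$ commutes with $n$ then both are powers of $b=r.n$. Hence $r$ and $s$ lie in the abelian group $\la b,b^\rho,b^{\rho^2}\ra$.

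{\em Step 2. Let $s\in E_2\cup E_3$ have order $3$ and commute with $r$. If $d\in D$ and $s^d\in E_2\cup E_3$ then $s^d$ commutes with $r$.}

Choose $y$ and $n$ as in Step 1, and put $M=M_{x,y}$. Then $r$ commutes with $n$. We can write $d=d_0z^{\rho^k}$ with $d_0\in S$ and $z\in M$. The element $s^{d_0}$ is one of the elements $n^{\pm\rho^i}$. By (\ref{act}), $s^d$ therefore acts on $M$ as $Z^{-1}TZ$, where
$$
T\in\{L_n,R_n,L_nR_n\}^{\pm1},\qquad Z\in\{L_z,R_z,L_zR_z\}^{\pm1}.
$$
The image of $1$ under this permutation is $xx^{s^d}$.

Let $H$ be the subgroup of the loop $M$ generated by $n$ and $z$, and let $H_0$ be the normal closure of $n$ in $H$. Both $T$ and $Z$ preserve $H$ and act on $H/H_0$, and $T$ acts on $H/H_0$ trivially. Hence $xx^{s^d}\in H_0$. By Lemma \ref{red} and Proposition \ref{conj}, $r$ commutes with all conjugates of $n$ in $H$. As $r$ and $H$ lie in the subgroup of $M$ generated by $r.n$ and $z$, it follows that $r$ centralizes $H_0$. By Step 1, $r$ commutes with $s^d$.

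{\em Step 3.} Let $\Sigma$ be the set of elements of order $3$ in $E_2$ that commute with $r$. Conjugation by an element of $D_2$ preserves $E_2$, and conjugation by an element of $D_1$ interchanges $E_2$ and $E_3$. By Step 2, $\Sigma$ is invariant under conjugation by $E_1$ and $E_2$, hence by $K$.

Fix $y\in D_2$, and put $\rho=xy$ and $t=a^2$. One of $t^\rho,t^{\rho^2}$ lies in $E_2$; call it $s$. It commutes with $r$, so $s\in\Sigma$. Therefore $r$ centralizes the normal closure of $s$ in $K$. Since $r^x=r$, it also centralizes the normal closure of $s^x$ in $K$. The subgroup $\la s,s^x\ra=\la t,t^\rho,t^{\rho^2}\ra$ is $S$-invariant, so its normal closure $B$ in $K$ is normal in $\Gamma$. The subgroups $B$ and $C_K(B)\ni r$ are as required.
\end{proof}

\section{Finiteness}

\begin{proposition}\label{lf}
If a triple $(\Gamma,D,\pi)$ has exponent $6$ then $\Gamma$ is locally finite.
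\end{proposition}
\begin{proof}
We may assume that $\Gamma$ is generated by a finite subset of $D$. Suppose that $\Gamma$ is infinite. Subgroups of finite index in $\Gamma$ are finitely generated. So, by Zorn's lemma, there is a maximal one among the normal subgroups of $\Gamma$ that lie in $K$ and have infinite index. After factoring it out, we may assume that
\begin{equation}\label{ji}
\text{every nontrivial normal subgroup of $\Gamma$ contained in $K$ has finite index.}
\end{equation}
Such a subgroup is infinite and finitely generated, hence not locally finite. By Lemma \ref{rad}, $\equiv_2$ and $\equiv_3$ are trivial.

Suppose that $E_1$ contains an element of order $6$. The two subgroups given by Lemma \ref{six} have finite index by (\ref{ji}). Their intersection is a finitely generated abelian normal subgroup of finite index. Raising it to a suitable power, we obtain a torsion-free normal subgroup $V\leqslant K$ of finite index. For $d\in D_i$ and $v\in V$, the element $[d,v]=dd^v$ lies in $V\cap E_i$ and is therefore trivial. So $V$ is central, and $\Gamma'$ is finite by Schur's theorem. But $|\Gamma:\Gamma'|=2$, since $\Gamma$ is generated by one class of involutions. Thus $\Gamma$ is finite, a contradiction.

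Hence all elements of $E_1$, and so of $E_2$ and $E_3$, have order at most $3$. Then $D$ is a class of $3$-transpositions, and $\Gamma$ is finite by (CH). This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=M_{x,y}$ have exponent $6$ and be generated by a finite set $X$. By Proposition \ref{lf}, the subgroup $\Gamma_0=\la X,x,y\ra$ of $\Gamma$ is finite. By (\ref{prod}), $M\cap\Gamma_0$ is a subloop. It contains $X$, so $M\subseteq\Gamma_0$.
\end{proof}

\section{Normal structure}

Here we use two classification results. First, a finite group with trivial solvable radical that is generated by a class of $3$-transpositions either has a simple derived subgroup or is isomorphic to $P\Omega_8^+(q)\rtimes S_3$ with $q\in\{2,3\}$ \cite{fi71,ch}. Second, if $S$ acts faithfully as a triality on $P\Omega_8^+(q)$ then the corresponding loop is $\Pa(q)$ \cite{lie}.

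\begin{proof}[Proof of Theorem \ref{str}]
Write $M=M_{x,y}$. Since $M$ is finite and $\Gamma=\la M,x,y\ra$, the group $\Gamma$ is finite by Proposition \ref{lf}. For a normal subgroup $N\leqslant K$ of $\Gamma$, the map $\Gamma\to\Gamma/N$ induces an epimorphism of loops with kernel $M\cap N$. If $N$ is abelian then $m.n=mn$ for $m,n\in M\cap N$, so this kernel is an abelian group. By induction on the derived length, the kernel is solvable whenever $N$ is. Factoring out the solvable radical of $K$, we may assume that this radical is trivial and that $K\ne1$. We show that $M$ is then a direct product of copies of $\Pa(2)$ and $\Pa(3)$.

Let $L$ run over the minimal normal subgroups of $\Gamma$ contained in $K$. They are nonabelian, so the subgroups $C_K(L)$ have trivial intersection. Hence $M$ is a subdirect product of the loops corresponding to the groups $\Gamma/C_K(L)$. A subdirect product of finitely many simple loops is isomorphic to the direct product of some of them. So it suffices to assume that $C_K(L)=1$ and to prove that $M$ is $\Pa(2)$ or $\Pa(3)$.

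Now every nontrivial normal subgroup of $\Gamma$ in $K$ contains $L$. By Lemma \ref{rad}, $\equiv_2$ and $\equiv_3$ are trivial. By Lemma \ref{six}, $D$ is a class of $3$-transpositions.

Suppose that the solvable radical of $\Gamma$ is nontrivial. It meets $K$ trivially, so it centralizes $K$ and embeds in $S_3$ as a normal subgroup. Hence it contains an element $g$ of order $3$ that is inverted by all elements of $D$. For $d,d'\in D_1$, the element $(d')^g=d'g^2$ lies in $D_2\cup D_3$, and so $1=(dd'g^2)^3=(dd')^3$. Thus $D_1$ is a single class of $\equiv_3$. This forces $|D_1|=1$ and $K=1$, a contradiction.

So $\Gamma$ has trivial solvable radical. The group $\Gamma'$ is not simple, because $1<K<\Gamma'$. Therefore $K\cong P\Omega_8^+(q)$ with $q\in\{2,3\}$, and $M\cong\Pa(q)$.
\end{proof}

\begin{corollary}
The simple Moufang loops of exponent $6$, finite or infinite, are precisely the cyclic groups of orders $2$ and $3$ and the Paige loops $\Pa(2)$ and $\Pa(3)$.
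\end{corollary}
\begin{proof}
By (H) and (HH), groups of exponent $6$ are solvable, which settles the associative case. A nonassociative simple Moufang loop of exponent $6$ is locally finite by Theorem \ref{main}. By J.\,I.\,Hall's theorem \cite{jhall}, every nonassociative locally finite simple Moufang loop is the Paige loop over some field $F$. It contains the group $\operatorname{PSL}_2(F)$, which is solvable only if $|F|\leqslant3$.
\end{proof}

We close with a remark on the other half of the conjecture. Lemmas \ref{one} and \ref{two} rest on the interplay of the primes $2$ and $3$, which has no counterpart in exponent $4$. Whether a finitely generated Moufang loop of exponent $4$ is finite remains open.

\end{document}
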